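\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\F}{\mathbb F_2}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Bb}{\overline B}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{The reducts of the countable atomless Boolean algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be the algebra of clopen subsets of the Cantor set $X$. Using patterns attached to clopen partitions, their stability under amalgamation, and the dual Ramsey theorem, we determine all closed permutation groups of $B$ which contain $\Homeo(X)$. Equivalently, we classify the first-order reducts of the countable atomless Boolean algebra. The list consists of fourteen infinite chains, indexed by the degree of a Reed--Muller code, and twenty further groups. It contains a classification of the reducts of the pointed vector space over $\F$.
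\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reducts}
Let $M$ be a countable $\omega$-categorical structure. A \textbf{reduct} of $M$ is a structure on the same set whose relations are definable in $M$ without parameters. Two reducts are identified if each is a reduct of the other. By the Ryll-Nardzewski theorem, the reducts correspond to the groups between $\operatorname{Aut}(M)$ and $\Sym(M)$ which are closed under pointwise limits. Complete lists are known, for example, for the rational order \cite{C76}, the random graph \cite{T91} and the countable vector space over $\F$ \cite{BKS17}.

\subsection{The atomless Boolean algebra}
Let $X$ be the Cantor set and let $B$ be its algebra of clopen sets. By Stone duality
\[
\Gamma:=\Homeo(X)=\operatorname{Aut}(B).
\]
The problem of finding the reducts of $B$ belongs to the programme of Bodirsky and Pinsker on reducts of Ramsey structures \cite{BP11}. Two partial results are known. Bodor, Kalina and Szab\'o \cite{BKS15} showed that exactly thirteen reducts are given by Boolean term operations. Bodor, Cameron and Szab\'o \cite{BCS18} constructed infinitely many reducts, using Reed--Muller codes. To our knowledge it was not known whether the number of reducts is countable.

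\subsection{Flips}
We identify $B$ with the vector space $C(X,\F)$, so that the complement of $x$ is $x+1$. Put
\[
B^\circ=B\setminus\{0,1\},\qquad \Bb=B/\{0,1\}.
\]
A function $f\in\F^{\Bb}$ acts on $B$ as the \textbf{flip} $x\mapsto x+f(\bar x)\cdot1$. We identify $f$ with this permutation. The constant function $\mathbf 1$ is complementation. The indicator $\delta$ of $\bar0$ is the transposition of $0$ and $1$. Both commute with $\Gamma$.

For $0\le d<\infty$ let $R_d$ be the space of functions on $\Bb$ which vanish at $\bar0$ and are polynomials of degree at most $d$ on every finite subspace. Let $R_\infty$ consist of all functions vanishing at $\bar0$, and put $P_d=R_d+\F\mathbf1$. A subspace $K$ of $\F^{\Bb}$ is \textbf{standard} if
\[
R_d\subset K\subset R_d+\F\mathbf 1+\F\delta\qquad\text{for some }0\le d\le\infty .
\]
There are five standard spaces for each finite $d$, and two for $d=\infty$. The use of such spaces to produce reducts comes from \cite{BCS18}.

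Let $\Lambda$ be the group of linear automorphisms of $B$ fixing $1$. Let $\Sigma$ be the group of permutations of $B$ which commute with complementation and fix $0$. Let $\Gamma^+,\Lambda^+,\Sigma^+$ be obtained from $\Gamma,\Lambda,\Sigma$ by adjoining the translations $x\mapsto x+b$. Thus $\Sigma^+$ is the full centralizer of complementation. The \textbf{twist} of a group is its conjugate by $\delta$.

\subsection{The main theorem}

\begin{thm}\label{main}
The closed subgroups of $\Sym(B)$ which contain $\Homeo(X)$ are exactly the following:
\begin{enumerate}
\item $K\Gamma$, where $K$ is standard.
\item $K\Lambda$, where $K$ is standard and contains $R_1$.
\item $P_d\Gamma^+$ for $0\le d\le\infty$, and their twists.
\item $P_d\Lambda^+$ for $1\le d\le\infty$, and their twists.
\item $\Sigma$, $\Sigma\times\gen\delta$ and $\Sigma^+$.
\item $\AGL(B)$, its stabilizers of $0$ and of $1$, and their twists.
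\item $\Sym(B^\circ)$, $\Sym(B^\circ)\times\gen\delta$, $\Sym(B\setminus\{0\})$, $\Sym(B\setminus\{1\})$ and $\Sym(B)$.
\end{enumerate}
The only repetitions are that $P_\infty\Gamma^+$ and $P_\infty\Lambda^+$ equal their twists.
\end{thm}

The groups containing $\Lambda$ are those in (2) and (4)--(7). So these are all the reducts of the pointed vector space $(B,+,1)$ studied in \cite{BCS18}. The four reducts of $(B,+)$ found in \cite{BKS17} occur in (6) and (7).

Our language of patterns and our use of the dual Ramsey theorem are taken from the work of Glasner and Gutman \cite{GG} on the minimal subspaces of $\operatorname{Exp}(\operatorname{Exp}(X))$. They record a point by the finite patterns it induces on clopen partitions, analyse the patterns which are stable under amalgamation of atoms, and reach minimal subspaces through the dual Ramsey theorem. We record a group by an equivalence relation on patterns, which is again stable under amalgamation. Section \ref{s:pat} shows that such a relation either collapses or detects where a clopen set is constant. Sections \ref{s:acl} and \ref{s:rigid} treat the second alternative and Section \ref{s:sm} treats the first. In Section \ref{s:ramsey} the dual Ramsey theorem shows that the twist is the only ambiguity in lifting a group from $\Bb$ to $B$.

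\section{Patterns}\label{s:pat}

\subsection{Notation}
Throughout, $G$ is a closed group with $\Gamma\le G\le\Sym(B)$. For $E\subset B$, we write $\gen E$ for the subalgebra generated by $E$, and $G_E$ for the pointwise stabilizer. A subset of $B$ is \textbf{definable} if it is $G_E$-invariant for some finite $E$. The definable sets form a $G$-invariant Boolean algebra containing the finite sets.

For finite $E$, let $\acl(E)$ be the union of the finite $G_E$-orbits. For general $E$, take the union over its finite subsets. This is a closure operator commuting with $G$, and it maps definable sets to definable sets. Since $\Gamma\le G$, we have $\acl(E)\subset\gen E$. In particular, subalgebras are algebraically closed.

We use Neumann's separation lemma \cite{N76} in the following form: \emph{for finite $E,F\subset B$ there is $g\in G_E$ with $gz\notin F$ for all $z\in F\setminus\acl(E)$.}

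\subsection{Patterns and partitions}
An \textbf{$m$-pattern} is an element of $\{0,1,*\}^m$. Let $\alpha=(A_1,\dots,A_m)$ be an ordered partition of $X$ into nonempty clopen sets, and write $G_\alpha=G_{\gen\alpha}$. The \textbf{$\alpha$-pattern} of $x\in B$ has $i$-th entry $0$, $1$ or $*$, according as $x$ is identically $0$, identically $1$, or non-constant on $A_i$.

The elements with a given $\alpha$-pattern form a \textbf{cell}. The cells are the $\Gamma_\alpha$-orbits. A cell is infinite exactly when its pattern contains a star, and we then call the pattern \textbf{infinite}. Note that
\begin{equation}\label{cells}
\text{a $G_E$-invariant set is a union of cells of a partition with at most $2^{|E|}$ atoms.}
\end{equation}

A pattern is \textbf{constant} on a set of coordinates if it is identically $0$ or identically $1$ there. A surjection $f:\{1,\dots,m\}\to\{1,\dots,k\}$ amalgamates $\alpha$ to a partition with $k$ atoms. It amalgamates an $m$-pattern $\pi$ to a $k$-pattern $\pi_f$. The $j$-th entry of $\pi_f$ is the value of $\pi$ on $f^{-1}(j)$ if $\pi$ is constant there, and is $*$ otherwise.

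\begin{defn}
Write $\pi\sim\pi'$ if the cells of $\pi$ and $\pi'$ lie in one $G_\alpha$-orbit. The group $G$ is \textbf{strongly minimal} if, for every $m$, all infinite $m$-patterns are equivalent.
\end{defn}

The relation $\sim$ does not depend on $\alpha$, because $\Gamma$ is transitive on ordered partitions with $m$ atoms. It is \textbf{stable}: $\pi\sim\pi'$ implies $\pi_f\sim\pi'_f$. In particular it is invariant under permutations of the coordinates.

\subsection{Maximal patterns}
\emph{From here to the end of Section \ref{s:rigid}, $G$ is not strongly minimal.}

Call an infinite pattern $\rho\ne(*,\dots,*)$ \textbf{maximal} if no equivalent pattern has a set of stars properly containing that of $\rho$. Maximal patterns exist, since some infinite pattern is not equivalent to $(*,\dots,*)$.

\begin{lem}\label{max}
Let $\rho$ be a maximal $k$-pattern which takes the value $\epsilon\in\{0,1\}$. Suppose $\pi$ takes each value of $\rho$ at least $3k$ times. Then every $\pi'\sim\pi$ is constant on $\pi^{-1}(\epsilon)$.
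\end{lem}

\begin{proof}
Suppose not. Assume first that $\pi'$ has at least $3k$ entries different from $0$ and at least $3k$ entries different from $1$. Fix $j$ with $\rho_j=\epsilon$. We define a surjection $f$, choosing distinct coordinates as we go.
\begin{itemize}
\item Send to $j$ at most two coordinates of $\pi^{-1}(\epsilon)$ on which $\pi'$ is not constant.
\item To every other $i$ with $\rho_i\ne*$, send one coordinate of $\pi^{-1}(\rho_i)$.
\item To every $i$ with $\rho_i=*$, send a star of $\pi$, a coordinate where $\pi'\ne0$, and a coordinate where $\pi'\ne1$.
\item Send all remaining coordinates to a star of $\rho$.
\end{itemize}
Then $\pi_f=\rho$, while $\pi'_f$ has a star at $j$ and at every star of $\rho$. This contradicts maximality.

Otherwise $\pi'$ takes one value $\epsilon'\in\{0,1\}$ outside fewer than $3k$ coordinates. Choose $i\in\pi^{-1}(\epsilon)$ and $i'\in\pi^{-1}(*)$ with $\pi'_i=\pi'_{i'}=\epsilon'$. Exchanging $i$ and $i'$ fixes $\pi'$, so it takes $\pi$ to a pattern $\pi''\sim\pi$. This pattern has at least $3k$ stars, one of them in $\pi^{-1}(\epsilon)$. That was excluded in the first case.
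\end{proof}

\begin{lem}\label{both}
Each of the values $0$ and $1$ occurs in some maximal pattern.
\end{lem}

\begin{proof}
Conjugating $G$ by complementation exchanges the two values. So it suffices to reach a contradiction when no maximal pattern contains a $1$. Fix a maximal $k$-pattern $\rho$. Let $\pi^*$ denote $\pi$ with every $1$ replaced by $*$.

We claim that $\pi\sim\pi^*$ for every infinite $\pi$. Split one star of $\pi$ into $3k$ zeros and $3k$ stars. By stability it suffices to treat the resulting pattern $\sigma$. Among the patterns equivalent to $\sigma$ whose stars include those of $\sigma$, choose $\sigma'$ with a maximal set of stars. It contains no $1$, so by Lemma \ref{max} it vanishes on $\sigma^{-1}(0)$. Lemma \ref{max} now applies to $\sigma'$ as well, and shows that $\sigma$ is constant on the zero set of $\sigma'$. Hence the two zero sets agree, and $\sigma'=\sigma^*$.

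Take a strictly increasing chain $x_1\subset\dots\subset x_n$ in $B^\circ$, and let $S\subset\{0,1\}^n$ be the set of values of the map $(x_1,\dots,x_n)$ on $X$. For each $i$, the set $S$ contains two vectors differing only in the $i$-th place. So $x_i$ has an infinite pattern over the partition generated by the other terms. By the claim, an element of $G$ fixes the other terms and changes this pattern $\pi$ to $\pi^*$. The effect on $S$ is to add all vectors obtained by changing an $i$-th entry from $1$ to $0$.

Do this for $i=1,\dots,n$ in turn. No vector is lost, and $(1,\dots,1)\in S$. We obtain $g\in G$ such that the elements $y_i=gx_i$ take all $2^n$ possible values.

Let $J$ be the set of even indices. Choose a partition $\alpha=(A_1,\dots,A_k)$ as follows. If $\rho_j=0$, then $A_j$ meets exactly those atoms of $\gen{y_1,\dots,y_n}$ which are disjoint from all $y_i$ with $i\in J$. If $\rho_j=*$, then $A_j$ meets every atom. The $\alpha$-pattern of $y_i$ is $\rho$ for $i\in J$ and $(*,\dots,*)$ otherwise.

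Let $D$ be the $G_\alpha$-orbit containing the cell of $\rho$. Then $x_i\in g^{-1}D$ exactly when $i$ is even. By \eqref{cells}, $g^{-1}D$ is a union of cells of a partition with at most $2^{2^k}$ atoms. Along a chain, each entry of the pattern changes at most twice. This is a contradiction for large $n$.
\end{proof}

The two lemmas give the following.

\begin{prop}\label{detect}
There is $L$ with the following property. If $\pi$ takes each of the values $0,1,*$ at least $L$ times, then every $\pi'\sim\pi$ is constant on $\pi^{-1}(0)$ and on $\pi^{-1}(1)$.
\end{prop}

\section{Algebraically closed sets}\label{s:acl}

\subsection{A covering lemma}
We identify a subalgebra $F$ having $n$ atoms with $\{0,1\}^n$. A \textbf{face} of $F$ is a set obtained by prescribing the values on some of the atoms.

\begin{lem}\label{cover}
There is a constant $c$ such that, if $W\subset B$ is algebraically closed and $F$ is a subalgebra with $n\ge2$ atoms, then $F\setminus W$ is a union of at most $n^c$ faces.
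\end{lem}

\begin{proof}
By Neumann's lemma, choose $g\in G$ fixing $W\cap F$ pointwise, with $gz\notin F$ for all $z\in F\setminus W$. For distinct atoms $t,t'$ fix a partition $\beta(t,t')$ with $3L$ atoms. Of these, $L$ partition $t$, another $L$ partition $t'$, and each of the last $L$ meets all remaining atoms of $F$. (The case $n\le3$ is trivial.)

Single points are faces, so we may ignore the at most $2n+2$ elements with fewer than two zeros or fewer than two ones. Let $z\in F\setminus W$ be any other element. Then $gz$ is non-constant on some atom $t$. Choose three further atoms $t',s,s'$ with
\[
z(t')\ne z(t),\qquad z(s)=0,\qquad z(s')=1,
\]
and put $\beta=\beta(t,t')$.

All elements of $F$ which agree with $z$ on these four atoms have the same $\beta$-pattern. Let $D$ be their $G_\beta$-orbit. By Proposition \ref{detect}, every member of $D$ is constant on $t$, so $gz\notin D$. Thus $g^{-1}D$ omits $z$, but contains every element of $W\cap F$ which agrees with $z$ on the four atoms.

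The set $g^{-1}D$ is a union of cells of the partition $\gamma$ generated by $g^{-1}\gen\beta$, which has at most $k=2^{2^{3L}}$ atoms. Define a face by prescribing the values of $z$ on the following atoms of $F$:
\begin{itemize}
\item the atoms $t,t',s,s'$;
\item every atom meeting a member of $\gamma$ on which $z$ is constant;
\item for each other member of $\gamma$, two atoms meeting it on which $z$ is $0$ and $1$ respectively.
\end{itemize}
Every element of this face has the $\gamma$-pattern of $z$. So the face contains $z$ and misses $W$. Since $\gamma$ depends only on $t$ and $t'$, at most $2n^4\,3^k\,n^{2k}$ faces arise.
\end{proof}

\subsection{Cubes}
For $a\in B$ and a clopen set $C\ne X$, the \textbf{cube} with \textbf{support} $C$ through $a$ is
\[
Q=Q(a,C)=\{x\in B: x=a\text{ on }C\}.
\]
Let $Q^\circ$ be the set of $x\in Q$ which are non-constant on $X\setminus C$. It omits two points of $Q$.

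If $C$ and $a\cap C$ belong to $\gen\alpha$, the \textbf{$\alpha$-generic cell} of $Q$ consists of the $x\in Q$ which are non-constant on every atom of $\alpha$ outside $C$. A set is \textbf{generic in $Q$} if it contains such a cell. A definable set either contains or misses the $\alpha$-generic cell once $\alpha$ is fine enough. Hence, if a finite union of definable sets is generic in $Q$, then one of them is. Every infinite cell is a generic cell of a cube.

\begin{lem}\label{fill}
An algebraically closed set $W$ which is generic in $Q$ contains $Q^\circ$.
\end{lem}

\begin{proof}
Put $I=X\setminus C$, and suppose $z\in Q^\circ\setminus W$. Choose $\alpha$ such that $z\in\gen\alpha$ and $W$ contains the $\alpha$-generic cell. Let $F$ be generated by $a\cap C$ and a partition of $I$ into $n$ pieces. Thus $F$ has at most $n+2$ atoms, and $F\cap Q=\{0,1\}^n$.

Put $N=3(n+2)^c$, where we take $c$ to be an integer. For large $n$, a random choice gives $z_1,\dots,z_N\in F\cap Q$ with two properties. Each has between $0.4n$ and $0.6n$ ones, and any three of them agree in at most $0.3n$ places. Indeed, there are polynomially many conditions, and each fails with exponentially small probability.

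Choose $\gamma_j\in\Gamma$ which preserves $I$ and $a\cap C$ and takes $z$ to $z_j$. We can arrange that each atom of $\gamma_j\alpha$ in $I\cap z_j$ meets all atoms of $F$ in $I\cap z_j$, and likewise for $I\setminus z_j$. The set $W'=\bigcap_j\gamma_jW$ is algebraically closed and omits every $z_j$. It contains each $w\in F\cap Q$ which is non-constant on all the sets $I\cap z_j$ and $I\setminus z_j$. Therefore
\[
|(F\cap Q)\setminus W'|\le4N\,2^{0.6n}.
\]
By Lemma \ref{cover}, some face disjoint from $W'$ contains three of the $z_j$. That face contains at least $2^{0.7n}$ elements of $F\cap Q$. This is impossible for large $n$.
\end{proof}

For $C\in B^\circ$ let $N_C$ be the subalgebra of elements which are constant on $C$.

\begin{lem}\label{def}
The sets $N_C$ are definable. So is $Q\cup(Q+1)$ for every cube $Q$.
\end{lem}

\begin{proof}
Let $\alpha$ have $L$ atoms in $C$ and $m$ atoms outside $C$, with $m$ large. Let $W_0$ be the set of $x\in N_C$ whose $\alpha$-pattern takes each value at least $L$ times. By Proposition \ref{detect}, the $G_\alpha$-invariant set $W=\acl(G_\alpha W_0)$ is contained in $N_C$.

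Split each outer atom in two, obtaining an algebra $F$ with $n=2m+L$ atoms. The $\alpha$-generic cell of $Q(0,C)$ contains $2^m$ elements of $F$. Suppose $W$ misses this cell. By Lemma \ref{cover}, a face disjoint from $W$ contains at least $2^mn^{-c}$ of these elements. So for at least $m-c\log_2n$ outer atoms, the face prescribes neither half. Take one of these elements in the face, and change it to $1$ on $L$ such atoms. The result is still in the face and belongs to $W_0$, a contradiction.

Hence $W$ meets the cell and, being $\Gamma_\alpha$-invariant, contains it. By Lemma \ref{fill}, $W\supset Q(0,C)^\circ$. Similarly $W\supset Q(1,C)^\circ$. So $W$ differs from $N_C$ by a finite set, and $N_C$ is definable.

Finally, for $Q=Q(a,C)$ with $C\ne\emptyset$, the set $Q\cup(Q+1)$ is either $N_C$ or $(N_{C\cap a}\cap N_{C\setminus a})\setminus N_C$.
\end{proof}

\section{Groups which are not strongly minimal}\label{s:rigid}

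In this section all cubes have nonempty support. The subalgebra $\gen Q$ generated by $Q=Q(a,C)$ consists of the elements which are constant on $C\cap a$ and on $C\setminus a$. It is the union of two or four cubes with support $C$, which we call the \textbf{companions} of $Q$. We write $=^*$ and $\subset^*$ for equality and inclusion up to finite sets.

\subsection{The action on cubes}

\begin{lem}\label{hat}
For every cube $Q$ there is a least algebraically closed definable set $\widehat Q$ containing $Q^\circ$. The group $G$ permutes these sets.
\end{lem}

\begin{proof}
If every definable set which is generic in $Q$ is also generic in $Q+1$, put $D=Q^\circ\cup(Q+1)^\circ$.

Otherwise, take a definable subset of $Q\cup(Q+1)$ which is generic in $Q$ but not in $Q+1$. Its part in $Q+1$ is covered by finitely many points and proper subcubes $Q'$. Remove these points, the definable sets $Q'\cup(Q'+1)$, and the two points of $Q\setminus Q^\circ$. What remains is a definable set $D\subset Q^\circ$ which is generic in $Q$.

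In both cases Lemma \ref{fill} shows that $\widehat Q=\acl(D)$ has the required property. Note that $\widehat Q\subset\gen Q$.

For $g\in G$, the set $g\widehat Q$ is definable, algebraically closed and coinfinite. By Lemma \ref{fill} it is not generic in $B$. So its infinite cells are generic cells of cubes $Q_1,\dots,Q_r$ with nonempty supports. Then $\widehat{Q_i}\subset g\widehat Q$ and $g\widehat Q=^*\bigcup_i\widehat{Q_i}$. One of the sets $g^{-1}\widehat{Q_i}$ is generic in $Q$, and therefore contains $\widehat Q$. Thus $g\widehat Q=\widehat{Q_i}$.
\end{proof}

The set $\widehat Q$ is invariant under the elements of $\Gamma$ preserving $C$ and $a\cap C$. These act transitively on $Q'^\circ$ for each companion $Q'$. So, up to a finite set, $\widehat Q$ is a union of companions of $Q$. Also $\widehat{Q'}\subset\widehat Q$ if and only if $Q'\subset^*\widehat Q$. Put
\[
[Q]=\begin{cases}Q\cup(Q+1)&\text{if }\widehat Q=\widehat{Q+1},\\ Q&\text{otherwise.}\end{cases}
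\]

\begin{lem}\label{bracket}
If $g\widehat Q=\widehat{Q_1}$, then $g[Q]=^*[Q_1]$. If $Q\subset Q'$, then $[Q]\subset[Q']$.
\end{lem}

\begin{proof}
Suppose $\widehat{Q_2}\subsetneq\widehat Q$. Then $Q_2$ lies in a companion $Q_3\subset^*\widehat Q$. If $Q_2\ne Q_3$, the cubes between them give infinitely many sets of the form $\widehat{Q_4}$ between $\widehat{Q_2}$ and $\widehat Q$. If $Q_2=Q_3$, there are only finitely many such sets.

Remove from $\widehat Q$ all the $\widehat{Q_2}$ of the latter kind. This operation commutes with $G$. Up to a finite set, it leaves the companions $Q_3$ with $\widehat{Q_3}=\widehat Q$. For these, $Q$ is also a companion of $Q_3$, so $Q_3\in\{Q,Q+1\}$. Hence what is left is $=^*[Q]$. This proves the first assertion.

For the second, we may assume $\widehat Q=\widehat{Q+1}$. Then $\widehat{Q'}$ contains infinitely many points of $Q'+1$, so $\widehat{Q'+1}\subset\widehat{Q'}$. By symmetry, equality holds.
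\end{proof}

Thus $G$ acts on the family $\mathcal S$ of all sets $[Q]$. We write the action as $S\mapsto g\cdot S$. It preserves inclusion and finiteness of intersections.

\subsection{Recovering a homeomorphism and a translation}

\begin{thm}\label{rigid}
If $G$ is not strongly minimal, then $G\le\Sigma^+$, and $G$ induces on $\Bb$ the same group as $\Gamma$ or as $\Gamma^+$.
\end{thm}

\begin{proof}
Fix $g\in G$.

\emph{Step 1: supports.} We claim that $S,S'\in\mathcal S$ have disjoint supports if and only if both of the following hold:
\begin{enumerate}
\item[(a)] no member of $\mathcal S$ contains both $S$ and $S'$;
\item[(b)] any members of $\mathcal S$ properly containing $S$ and $S'$ respectively have infinite intersection.
\end{enumerate}
Passing to a larger member of $\mathcal S$ strictly shrinks the support. So disjoint supports give (a) and (b). Conversely, let $S=[Q(a,C)]$ and $S'=[Q(a',C')]$ with $C\cap C'\ne\emptyset$. Choose a nonempty clopen $C_1\subsetneq C\cap C'$ on which $a$ and $a'$ are constant. The sets $[Q(a,C_1)]\supsetneq S$ and $[Q(a',C_1)]\supsetneq S'$ are equal or disjoint. Hence (a) or (b) fails.

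So $g$ preserves disjointness of supports, and therefore also inclusion of supports. It thus induces an order automorphism of $B^\circ$, which is given by an element of $\Gamma$. Composing $g$ with the inverse of this element, we may assume that $g$ preserves every support.

\emph{Step 2: the translation.} Write $g\cdot[Q(z,C)]=[Q(z_C,C)]$. The function $z_C$ is determined on $C$ up to a constant. By Lemma \ref{bracket}, $z_C+z_{C'}$ is constant on $C'$ whenever $C'\subset C$.

Fix $o\in X$, and normalize $z_C(o)=0$ for those $C\in B^\circ$ which contain $o$. These functions glue to an element $\varphi(z)\in B$. Every $C\in B^\circ$ lies in one which contains $o$, so $\varphi(z)+z_C$ is constant on $C$ for all $C$. In particular,
\begin{equation}\label{local}
z=z'\text{ on }C\quad\Longrightarrow\quad\varphi(z)+\varphi(z')\text{ is constant on }C.
\end{equation}

Put $b=\varphi(0)$. For $z\ne1$, by \eqref{local} exactly one of $\varphi(z)+b$ and $\varphi(z)+b+1$ is contained in $z$. Call it $\psi(z)$. If $z'\subset z\neq1$, then $z$ and $z'$ agree on $z'\cup(X\setminus z)$. So \eqref{local} gives $\psi(z')=\psi(z)\cap z'$.

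Suppose $z_0=z\setminus\psi(z)$ is nonempty. Then $\psi(z')=0$ for all $z'\subset z_0$. So $g$ sends the infinitely many sets $[Q(z',z_0)]$ to $[Q(b,z_0)]$ or $[Q(b+1,z_0)]$, which is absurd. Hence $\varphi(z)\in z+b+\{0,1\}$ for all $z\ne1$.

\emph{Step 3: points.} Let $z\in B^\circ$ and $p,q\in X$. Choose $C\ni p,q$ so small that $z\in Q(z,C)^\circ$. Then
\[
gz\in g\widehat{Q(z,C)}\subset\gen{Q(z+b,C)}.
\]
So $gz$ takes equal values at $p$ and $q$ whenever $z+b$ does. This means that
\[
gz\in\{0,\,1,\,z+b,\,z+b+1\}.
\]

Suppose that $gz\in\{0,1\}$ although $z+b\notin\{0,1\}$. Then $z\notin\gen b$, so some $\gamma\in\Gamma$ fixes $b$ and has $z':=\gamma^{-1}z\notin\gen z$. The element $k=\gamma^{-1}g^{-1}\gamma g$ takes $z$ to $z'$. Moreover $kx\in\{x,x+1\}$ for all but finitely many $x$.

Choose $C\in B^\circ$ with $z\in N_C$, $z'\notin N_C$ and $z\in Q(z,C)^\circ$. Let $W$ be a generic cell of $Q(z,C)$ avoiding the finitely many exceptional $x$. By Lemma \ref{fill}, $z\in\acl(W)$. Hence $z'\in\acl(kW)\subset N_C$, a contradiction.

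So $g$ maps $\{z,z+1\}$ onto $\{z+b,z+b+1\}$ for every $z\in B^\circ$. Being a bijection, it does so for $z=0$ too. This shows that $G\le\Sigma^+$ and that $G$ induces a subgroup of $\Bb\rtimes\Gamma$. Since $\Gamma$ is transitive on $\Bb\setminus\{\bar0\}$, this subgroup contains either no nontrivial translation or all translations.
\end{proof}

\section{Strongly minimal groups}\label{s:sm}

Now let $G$ be strongly minimal, so that each $G_E$ with $E$ finite has exactly one infinite orbit. We use two standard consequences (see \cite{H93}). The operator $\acl$ has the exchange property, and $G$ is transitive on independent tuples of each length.

An $n$-tuple $\bar w$ in $B$ is \textbf{free over $E$} if it takes all $2^n$ values on every atom of $\gen E$. It is \textbf{free} if it is free over $\emptyset$. Free tuples are independent, and $\Gamma$ is transitive on free $n$-tuples. By exchange,
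\begin{equation}\label{free}
\bar w\text{ free over }E\quad\Longrightarrow\quad\gen E\cap\acl(E\cup\bar w)=\acl(E).
\end{equation}
The kernel of $\Sigma^+\to\Sym(\Bb)$ is compact. Hence a closed subgroup of $\Sigma^+$ induces a closed group on $\Bb$.

\begin{thm}\label{sm}
A strongly minimal group $G$ either occurs in item (6) or (7) of Theorem \ref{main}, or lies in $\Sigma^+$ and induces on $\Bb$ the same group as one of $\Lambda,\Lambda^+,\Sigma,\Sigma^+$.
\end{thm}

\begin{proof}
\emph{Step 1: one variable.} Put $Z=\{0,1\}$ if $x+1\in\acl(x)$ for $x\in B^\circ$, and $Z=\{0\}$ otherwise. By exchange, $\acl(x)\setminus\acl(\emptyset)=x+Z$ for $x\in B^\circ$. The classes $\acl(x)\setminus\acl(\emptyset)$ form a $G$-invariant partition of $B\setminus\acl(\emptyset)$ into sets of size $|Z|$. So if $|Z|=2$, the pair $\{0,1\}$ is either a class or $\acl(\emptyset)$. In all cases $G$ acts on $U=B/Z$.

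\emph{Step 2: several variables.} Let $\bar x$ be free and let $t\in\acl(\bar x)$. Then $t$ is a Boolean function of $\bar x$. If this function depends on $x_i$, then by exchange $x_i$ is a Boolean function of $t$ and the other variables. So changing $x_i$ always changes $t$. Hence $t$ is a sum of variables and a constant.

Suppose that no such $t$ involves two or more variables. By \eqref{free} and transitivity, representatives of distinct classes are then independent. So $G$ induces the full symmetric group on the set of classes. If $|Z|=2$, this is the group induced by $\Sigma$ or $\Sigma^+$. If $|Z|=1$, then $G$ contains $\Sym(B^\circ)$, since an infinite symmetric group has no subgroup of index two. In that case $G$ is in item (7).

From now on suppose $x+y+s(\bar w)\in\acl(x,y,\bar w)$ for free tuples, where $s$ is affine. Let $(x,y,z,\bar w)$ be free. Apply the hypothesis again, to the free tuple $(x+y+s(\bar w),z,\bar w)$. With \eqref{free} we obtain
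\begin{equation}\label{three}
x+y+z\in\acl(x,y,z)\quad\text{for free triples.}
\end{equation}

\emph{Step 3: the fourth point.} We claim that $d\in\acl(a,b,c)$ whenever $a,b,c,d\in B^\circ$ and $d=a+b+c$. Let $(w,w')$ be free over $\{a,b,c\}$. Apply \eqref{three} successively to the free triples
\[
(a,w,w'),\quad(b,\,a+w+w',\,w),\quad(c,\,a+b+w',\,w),\quad(d+w+w',\,w,\,w').
\]
This gives $d\in\acl(a,b,c,w,w')$, and \eqref{free} proves the claim.

For an independent triple, let $m(a,b,c)$ be the set of elements of $\acl(a,b,c)$ which are not algebraic over any two of $a,b,c$. For a free triple this is $a+b+c+Z$, by Step 2 and \eqref{free}. So $m(a,b,c)$ is always a single class. The claim, being symmetric in $a,b,c,d$, shows that $m(a,b,c)=a+b+c+Z$ whenever $a,b,c$ and their sum lie in $B^\circ$.

Fix $g\in G$ and put $\Omega=B^\circ\cap g^{-1}B^\circ$, a cofinite set. Since $g$ preserves $m$,
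\begin{equation}\label{add}
g(a+b+c)\equiv ga+gb+gc\pmod Z
\end{equation}
for independent $a,b,c\in\Omega$ such that $a+b+c$ and $ga+gb+gc$ lie in $B^\circ$.

\emph{Step 4: the action is affine.} Let $v\notin Z$ and $x,x+v\in\Omega$. The pair $(x,x+v)$ is independent. By \eqref{add},
\[
gx+g(x+v)\equiv gy+g(y+v)\pmod Z
\]
for all but finitely many $y$. So the left side depends only on $v$, and it is then additive in $v$. Hence $g$ agrees on $\Omega/Z$ with a unique affine map $\theta(g)$ of $U$. By uniqueness, $\theta:G\to\AGL(U)$ is a homomorphism.

Every $z\in B^\circ$ is the sum of a free triple in $\Omega$. So \eqref{add} also gives the following: \emph{if $z\in B^\circ$ and one of $gz$, $\theta(g)z$ lies in $B^\circ$ modulo $Z$, then they agree modulo $Z$.} When $|Z|=2$, it follows at once that $g$ acts on $\Bb$ as $\theta(g)$.

Let $|Z|=1$. By the statement in italics, $\theta(g)z\mapsto gz$, for $g\in G$ and $z\in B^\circ$, is a well defined equivariant bijection from $\theta(G)B^\circ$ to $GB^\circ$. It is the identity on $B^\circ$. After twisting $G$ if necessary, $g$ and $\theta(g)$ therefore agree on $\theta(G)B^\circ$. This set is larger than $B^\circ$: otherwise $\theta(G)$ preserves $\{0,1\}$, so it commutes with complementation, and $|Z|=2$. At most one point remains, and so $g=\theta(g)$.

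\emph{Step 5: the group.} Since $G$ acts affinely on $U$, the set $\acl(E)/Z$ contains the affine span of $E\cup\acl(\emptyset)$ in $U$. We show that equality holds. By transitivity we may assume that $E=\bar x$ is free.

Let $t=\sum_{i\in J}x_i+\epsilon$ belong to $\acl(\bar x)$, where $\epsilon\in\{0,1\}$. If $|J|$ is even, then $\epsilon$ is an affine combination of $t$ and $\bar x$, so $\epsilon\in\acl(\emptyset)$ by \eqref{free}. If $|J|$ is odd, then $x_1+\epsilon\in\acl(\bar x)$ in the same way, so $\epsilon\in Z$. In both cases $t$ lies in the span.

Also $\acl(\emptyset)$ has at most one point in $U$. For otherwise $|Z|=1$ and $x+1$ lies in the affine span of $x,0,1$, a contradiction. Transitivity on independent tuples and closedness now show that $G$ induces $\AGL(U)$ or its stabilizer of that point. For $|Z|=1$ we obtain item (6). For $|Z|=2$ we obtain the group induced by $\Lambda^+$ or $\Lambda$.
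\end{proof}

\section{An application of the dual Ramsey theorem to flips}\label{s:ramsey}

It remains to find the closed groups $G\le\Sigma^+$ which induce a given group on $\Bb$.

\subsection{Invariant spaces of flips}

\begin{prop}\label{kernel}
Every closed $\Gamma$-invariant subspace $K$ of $\F^{\Bb}$ is standard.
\end{prop}

\begin{proof}
Let $K_n$ be the space of restrictions of $K$ to a subalgebra with $n$ atoms. We view them as functions on $\F^n$ which are invariant under adding $(1,\dots,1)$. The space $K_n$ does not depend on the subalgebra or on the order of its atoms. Amalgamation identifies variables, and maps $K_{n'}$ onto $K_n$.

Write $\partial_i\phi=\phi|_{x_i=0}+\phi|_{x_i=1}$. For $\phi\in K_{n+1}$, add the two functions obtained by substituting $x_i$ and $x_j$ for $x_{n+1}$. The result is $(x_i+x_j)\,\partial_{n+1}\phi$. The restrictions of $R_d$ are spanned by products of $d$ forms $x_i+x_j$, with repetitions allowed. Iteration therefore gives, for $d\ge1$,
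\begin{equation}\label{deriv}
p\cdot\partial_{n+1}\cdots\partial_{n+d}\,\phi\in K_n\qquad(\phi\in K_{n+d},\ p\in R_d|_{\F^n}).
\end{equation}

Suppose first that, for every $d$, some $d$-fold derivative as in \eqref{deriv} is nonzero at a non-constant vector. Amalgamate the zeros and the ones of that vector, and then refine. This shows that the vector can be taken to be any prescribed non-constant $e\in\F^n$, for any $n$. Take $d\ge n$, and let $p$ be the indicator of $\{e,e+1\}$. Then \eqref{deriv} gives $p\in K_n$. So $K\supset R_\infty$.

Otherwise, for some $d$, all $(d+1)$-fold derivatives vanish at non-constant vectors. Let $\phi\in K_N$ with $N\ge d+3$. Each such derivative of $\phi$ equals $c\delta$, where $c$ is the sum of $\phi$ over $\F^N/(1,\dots,1)$. The derivatives of $\delta$ are again $\delta$. So $\phi+c\delta$ has degree at most $d$. As $\delta$ has degree $N-1$ on $\F^N$, the constant $c$ is the same for all large restrictions of a given member of $K$. Thus $K\subset R_d+\F\mathbf1+\F\delta$.

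Take the least $d$ for which this inclusion holds, and assume $d\ge1$. For all large $n$ there is $\phi\in K_{n+d}$ such that $\phi+c\delta$ has degree exactly $d$. After reordering the variables, $\partial_{n+1}\cdots\partial_{n+d}\,\phi=1+c\delta$. Since $p\delta=0$ for $p\in R_d$, formula \eqref{deriv} gives $R_d|_{\F^n}\subset K_n$. Hence $R_d\subset K$.
\end{proof}

The translation-invariant standard spaces containing $\mathbf 1$ are the $P_d$. Indeed, for finite $d$ the translates of $\delta$, other than $\delta$ itself, do not lie in $R_d+\F\mathbf1+\F\delta$.

\subsection{Minimal subspaces of $\F^{\Bb}$}

\begin{thm}[The dual Ramsey theorem \cite{GR71}]
For all $k\le m$ and $r$ there is $N$ with the following property. If the partitions of an $N$-element set into $k$ classes are coloured with $r$ colours, then some partition into $m$ classes has all its coarsenings into $k$ classes of one colour.
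\end{thm}

\begin{cor}\label{minimal}
Every nonempty closed $\Gamma$-invariant subset of $\F^{\Bb}$ meets $\F\mathbf1+\F\delta$.
\end{cor}

\begin{proof}
A function $\omega$ on $\Bb$ colours the clopen partitions of $X$ into two pieces. By the theorem with $k=2$, for every $m$ there is a subalgebra with $m$ atoms on whose nontrivial elements $\omega$ is constant. An element of $\Gamma$ carries it to any prescribed subalgebra with $m$ atoms. Exhaust $B$ by finite subalgebras. A cluster point of the resulting translates of $\omega$ is constant on $\Bb\setminus\{\bar0\}$.
\end{proof}

\subsection{Lifting}
Let $H$ be one of $\Gamma^+,\Lambda,\Lambda^+,\Sigma,\Sigma^+$. The space $K_H$ of flips in $H$ is $P_0$, $R_1$, $P_1$, $R_\infty$, $P_\infty$ respectively. Let $T$ be the group which $H$ induces on $\Bb$.

A \textbf{flat} is a $T$-translate of the image in $\Bb$ of a finite subalgebra with at least three atoms. The pointwise stabilizer $T_V$ of a flat $V$ is a finite power of $\Gamma$, or the pointwise stabilizer of a finite subspace in $\GL(\Bb)$, or an infinite symmetric group. None of these has a proper open subgroup of finite index. For $\Gamma$ this follows from its simplicity \cite{A58}, and the other two cases are well known.

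We say that a flat is in \textbf{free position} in the following cases.
\begin{itemize}
\item For $\Gamma^+$: it is the image of $b+F$, where $F$ is a finite subalgebra and $b$ is free over $F$.
\item For $\Lambda$, respectively $\Lambda^+$: it has a linear, respectively affine, basis represented by a free tuple.
\item For $\Sigma^+$, respectively $\Sigma$: its elements, respectively its nonzero elements, are represented by a free tuple.
\end{itemize}
The homogeneity of $B$ gives three properties.
\begin{enumerate}
\item[(i)] Every flat $V$ is moved to free position by some $t\in T$. Any two such maps $t|_V$ differ by an element of $\Gamma$.
\item[(ii)] A flat contained in a flat in free position is in free position.
\item[(iii)] If $V$ is in free position, the elements of $\Gamma$ which fix $V$ pointwise induce all the flips in $K_H|_V$.
\end{enumerate}
For (iii), use an element of $\Gamma$ which fixes $F$ and complements $b$, or one which complements prescribed entries of the free tuple.

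\begin{prop}\label{lift}
Let $G\le\Sigma^+$ induce $T$ on $\Bb$, and let $K$ be its space of flips. Then $K\supset K_H$, and $G$ is $KH$ or the twist of $KH$.
\end{prop}

\begin{proof}
The space $K$ is closed and $T$-invariant. An element of $G$ lying over $T_V$ acts over $V$ by a flip. This gives a continuous homomorphism $T_V\to\F^V/(K|_V)$, which must be trivial. By (iii), $K_H|_V\subset K|_V$ for flats in free position. By (i) the same holds for all flats, so $K_H\subset K$.

For $t\in T$, choose $g\in G$ and $h\in H$ over $t$. Write $g=fh$ with $f$ a flip, and put $c(t)=f+K$. This is well defined and continuous, and
\[
c(tt')=c(t)+t\cdot c(t'),\qquad c|_\Gamma=0 .
\]
For $s\in T_V$ we have $c(s)|_V=0$, since $s\mapsto c(s)|_V$ is a continuous homomorphism from $T_V$ to a finite group.

Given a flat $V$, choose $t$ with $t^{-1}V$ in free position, and put $\omega_V=c(t)|_V$. By (i), any other choice has the form $st\gamma$ with $s\in T_V$ and $\gamma\in\Gamma$. It therefore gives the same $\omega_V$. By (ii), the $\omega_V$ are compatible. By compactness they are the restrictions of a single coset $\omega+K$.

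Given $t\in T$ and a flat $V$, choose $t_1$ with $t_1^{-1}t^{-1}V$ in free position. Modulo $K|_V$ we have
\[
\omega|_V=c(tt_1)|_V=c(t)|_V+(t\cdot c(t_1))|_V=c(t)|_V+(t\cdot\omega)|_V .
\]
So $c(t)=\omega+t\cdot\omega+K$. This says that conjugation by the flip $\omega$ takes $G$ to $KH$.

Since $c$ vanishes on $\Gamma$, the compact set $\omega+K$ is $\Gamma$-invariant. By Corollary \ref{minimal} we may take $\omega\in\F\mathbf1+\F\delta$. As $\mathbf1$ is central in $\Sigma^+$, the proposition follows.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $G$ is not in item (6) or (7). By Theorems \ref{rigid} and \ref{sm}, $G\le\Sigma^+$, and $G$ induces on $\Bb$ the same group as one of $\Gamma,\Gamma^+,\Lambda,\Lambda^+,\Sigma,\Sigma^+$. Its space $K$ of flips is standard by Proposition \ref{kernel}.

In the first case $G=K\Gamma$. In the other cases Proposition \ref{lift} applies. For $\Gamma^+$, $\Lambda^+$ and $\Sigma^+$, the space $K$ is translation-invariant and contains $\mathbf1$, so it is some $P_d$. For $\Lambda$ and $\Sigma$ the twist changes nothing, because these groups commute with $\delta$. This gives items (1)--(5).

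Conversely, each group in (1)--(5) is, up to a twist, the product of a compact group with a closed group normalizing it. So it is closed. The groups in (6) and (7) are clearly closed. All the groups contain $\Gamma$.

It remains to check for repetitions. The groups in (1)--(5) are distinguished by their images on $\Bb$ and their flips, except possibly for twists. Twisting multiplies the translation by $b\in B^\circ$ by the indicator of $\{\bar0,\bar b\}$, and this lies in $P_d$ only for $d=\infty$. The groups in (6) and (7) do not lie in $\Sigma^+$. Those in (6) are distinguished from each other, and from those in (7), by $\acl(x,y)$ and $\acl(x,y,x+y)$ for a free pair $(x,y)$.
\end{proof}

\begin{cor}
The atomless Boolean algebra has exactly $\aleph_0$ reducts. Each of them can be given by finitely many relations.
\end{cor}

\begin{proof}
The list is a finite union of well ordered chains, so it contains no infinite descending chain. A closed group $G$ is the intersection of the decreasing sequence of groups preserving its orbits on $B^k$, for $k=1,2,\dots$. It therefore equals one of them, and it has finitely many orbits on each $B^k$.
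\end{proof}

\section{An open question}

Let $\Gamma_<$ be the stabilizer in $\Gamma$ of a generic maximal chain of closed subsets of $X$. This is the automorphism group of the naturally ordered atomless Boolean algebra. For groups containing only $\Gamma_<$, the relation $\sim$ is stable only under naturally ordered amalgamations, and the proof of Lemma \ref{max} no longer applies.

\begin{problem}
Classify the closed groups between $\Gamma_<$ and $\Sym(B)$. Are there only countably many?
\end{problem}

\end{document}
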